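\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\MI}{\mathsf{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pred}{pred}

\title{Asymptotic enumeration of sets of equiangular lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

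\begin{document}

\keywords{Equiangular lines, Seidel matrices, Smallest eigenvalue, Alon--Boppana bound, Entropy}
\subjclass[2020]{05C50, 05C30, 60B20}

\begin{abstract}
Let $s_a(n)$ be the number of sets of $n$ equiangular lines with common angle $\arccos(1/a)$. Yoshino determined $s_3(n)$ for every $n$ by means of root lattices. At the other extreme, almost every two-graph occurs once $a$ exceeds $(2+\varepsilon)\sqrt n$. We treat the range in between and prove that
$\log s_a(n)=(1/32+o(1))\,a^2n\log(n/a^2)$
whenever $a\to\infty$ and $a=o(\sqrt n)$. The same theorem shows that the number of graphs of order $n$ with smallest eigenvalue at least $-\lambda$ is $\exp((1/8+o(1))\lambda^2n\log(n/\lambda^2))$ whenever $\lambda\to\infty$ and $\lambda=o(\sqrt n)$. It also gives a counting version of the Alon--Boppana bound, valid at degrees where the bound itself is false.
\end{abstract}

\maketitle

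\section{Introduction}

Lines through the origin of a Euclidean space are called \emph{equiangular} when all pairs of them meet at one common angle. Two questions about them go back to van Lint and Seidel~\cite{LintSeidel}: how large can a set of equiangular lines in $\R^d$ be, and how many sets are there?

Much is known about the first question. The maximum cardinality $N(d)$ has order $d^2$, by Gerzon's bound~\cite{LemmensSeidel} and a construction of de Caen~\cite{deCaen}. In 2021, Jiang et al.~\cite{JTYZZ} found the asymptotics for a fixed angle. In 2026, the values $N(18)$, $N(19)$ and $N(20)$ were determined~\cite{DLY,GPZ}.

This paper concerns the second question. For $a>1$, let $s_a(n)$ be the number of sets of $n$ equiangular lines with common angle $\arccos(1/a)$, counted up to isometry and with no restriction on the dimension. Equivalently, $s_a(n)$ counts the switching classes of Seidel matrices of order $n$ with largest eigenvalue at most $a$. In 1975, Mallows and Sloane~\cite{MallowsSloane} counted all switching classes. By the theorem of F\"uredi and Koml\'os~\cite{FK}, almost all of them satisfy the eigenvalue condition if $a\ge(2+\varepsilon)\sqrt n$. In 2018, Sz\"oll\H{o}si and \"Osterg{\aa}rd~\cite{SO} computed $s_3(n)$ for $n\le13$. Yoshino~\cite{Yoshino} then determined $s_3(n)$ for all $n$, using the classification of root lattices; for example, $s_3(n)=\lfloor n/2\rfloor+1$ for $n\ge29$. No comparable classification is available for large $a$, and we know of no earlier asymptotic formula for $\log s_a(n)$ with $1\ll a\ll\sqrt n$.

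Our main result, Theorem~\ref{thm:main}, covers this whole range. It states that, for fixed $c>-1$, the number of positive semidefinite matrices of order $n$ with diagonal entries $a$ and off-diagonal entries $c\pm1$ is
\[
\exp\Bigl(\Bigl(\frac1{32}+o(1)\Bigr)a^2n\log\frac n{a^2}\Bigr)
\qquad\text{as }\min\{a,\,n/a^2\}\to\infty .
\]
The case $c=0$ gives the following.

\begin{corollary}\label{cor:lines}
For every $\varepsilon>0$ there is $C$ such that, whenever $a\ge C$ and $n\ge Ca^2$,
\[
\Bigl(\frac1{32}-\varepsilon\Bigr)a^2n\log\frac n{a^2}\le\log s_a(n)\le\Bigl(\frac1{32}+\varepsilon\Bigr)a^2n\log\frac n{a^2}.
\]
\end{corollary}

Cameron, Goethals, Seidel and Shult~\cite{CGSS} used root lattices to describe the graphs with smallest eigenvalue at least $-2$. The case $c=1$ counts the graphs with smallest eigenvalue at least $-\lambda$.

\begin{corollary}\label{cor:graphs}
As $\min\{\lambda,\,n/\lambda^2\}\to\infty$, the number of graphs of order $n$ with smallest eigenvalue at least $-\lambda$ is
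\[
\exp\Bigl(\Bigl(\frac18+o(1)\Bigr)\lambda^2n\log\frac n{\lambda^2}\Bigr).
\]
This holds both for labelled graphs and up to isomorphism.
\end{corollary}

The lower bounds come from random graphs of degree $D\approx a^2/16$, whose second eigenvalue is about $2\sqrt D$. The difficulty is to show that nothing else is substantially more numerous. The Alon--Boppana bound~\cite{Nilli} does not do this, because it needs a large diameter. Graphs of large degree can have second eigenvalue far below $2\sqrt D$; see Balla et al.~\cite{BRST}. For instance, the collinearity graph of a generalized quadrangle of order $(q,q^2)$ has about $q^4$ vertices, degree about $q^3$ and second eigenvalue $q-1$. Such graphs are not classified, so they have to be counted without being described. For regular graphs we obtain the following.

\begin{corollary}\label{cor:AB}
Fix $\theta\in(0,1]$, and let $D\to\infty$ with $D=o(n)$ and $nD$ even. Let $R(n,D)$ be the number of labelled $D$-regular graphs of order $n$. At most $R(n,D)^{\theta^2+o(1)}$ of them have second largest eigenvalue at most $2\theta\sqrt D$.
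\end{corollary}

The upper bound has two halves. In the first, we show that a small proportion of the rows of a uniformly random matrix carries little entropy, although it predicts all but $O(a^2)$ entries of a typical row. This reduces the problem to matrices close to one fixed matrix. In the second, we choose at random a part of the set where a matrix differs from the fixed one. This part behaves spectrally like a tree, and the remaining entries cannot cancel its effect.

Several tools are borrowed. Revealing random coordinates and tracking mutual information is the pinning method of Montanari~\cite{Montanari} and of Raghavendra and Tan~\cite{RT}. The resolvent computation is the cavity method, and it leads to the quadratic vector equation studied by Ajanki, Erd\H{o}s and Kr\"uger~\cite{AEK}. The closest earlier results we know are large deviation principles for the spectrum: that of Ben Arous and Guionnet~\cite{BG} for Gaussian matrices, and that of Augeri~\cite{Augeri} for sparse Wigner matrices of density $p$. The latter is at speed $n^2p$. Our counts are at the larger scale $n^2p\log(1/p)$, with $p$ of order $a^2/n$, and our matrices are not assumed to be sparse.

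We do not determine the exact leading constant for an individual fixed $a$, or for $a=x\sqrt n$ with an individual fixed $x<2$. We also do not improve the bounds on $N(d)$.

Here is the plan of the paper. Section~\ref{sec:notations} fixes notation, and Section~\ref{sec:pred} introduces predicted entries. Section~\ref{sec:sample} bounds the entropy of a small sample of a row. Section~\ref{sec:reduction} deduces the reduction to families of small diameter. Section~\ref{sec:resolvent} studies resolvents of thin random graphs, and Section~\ref{sec:small} uses them to count families of small diameter. Section~\ref{sec:lower} gives the constructions. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and the corollaries.

\section{Notations}\label{sec:notations}

Write $[m]:=\{1,\ldots,m\}$. The identity matrix is $I$ and the all-one matrix is $J$. For a matrix $M$, let $M_{U,W}$ be the submatrix with rows $U$ and columns $W$, and put $M_U:=M_{U,U}$. We write $\|M\|$ for the operator norm, $\|M\|_F$ for the Frobenius norm, and $|x|$ for the Euclidean norm of a vector. For real symmetric matrices, $\langle A,B\rangle:=\tr AB$, and $A\preceq B$ means that $B-A$ is positive semidefinite. Logarithms are natural.

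Fix a real number $c>-1$ for the rest of the paper.

\begin{definition}
Let $\cP(n,a)$ be the set of positive semidefinite matrices of order $n$ whose diagonal entries equal $a$ and whose off-diagonal entries lie in $\{c-1,c+1\}$. Let $\cF(n,a)$, or $\cF(n)$ for short, be the set of positive definite members of $\cP(n,a)$. Put
\[
P:=n/a^2,\qquad L:=\log P .
\]
A subset of $\cF(n)$ has \emph{row diameter at most $\Delta$} if any two of its members differ in at most $\Delta$ positions of each row.
\end{definition}

The symbol $o(1)$ refers to the limit $\min\{a,P\}\to\infty$, with $c$ and all parameters declared fixed held constant. Adding $I$ to a matrix shows that
\begin{equation}\label{eq:PF}
|\cF(n,a)|\le|\cP(n,a)|\le|\cF(n,a+1)| .
\end{equation}

Entropy and mutual information are denoted by $\Ent$ and $\MI$. The function $\psi(t):=t\log(e/t)$, with $\psi(0)=0$, is increasing and concave on $[0,1]$. The indicator of an event of probability $q$ has entropy at most $\psi(q)$. A random variable with values in $\{c-1,c+1\}$, whose less likely value has probability $q$, has variance $v=4q(1-q)\in[2q,4q]$. Hence its entropy is at most $\psi(v)$. By concavity,
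\begin{equation}\label{eq:concave}
\sum_{i=1}^k\psi(t_i)\le f\log\frac{eN}f
\qquad\text{if } t_i\in[0,1],\ k\le N \text{ and }\sum_{i=1}^kt_i\le f\le N .
\end{equation}

\section{Predicted entries}\label{sec:pred}

In this section, we show that most entries of a matrix in $\cF(n)$ can be read off from earlier ones.

\begin{definition}
Let $M\in\cF(n)$, let $m\ge0$, and let $u,v>m$ be distinct. Define $\pred_m(u,v)$ to be the element of $\{c-1,c+1\}$ nearest to $M_{u,[m]}M_{[m]}^{-1}M_{[m],v}$. This last number is $0$ if $m=0$, and ties are resolved in favour of $c+1$.
\end{definition}

\begin{lemma}\label{lem:pred}
Let $a^2\le n$.
\begin{enumerate}
\item For $M\in\cF(n)$ and $v\in[n]$, at most $a^2$ indices $i<v$ satisfy $M_{vi}\ne\pred_{i-1}(v,i)$.
\item For $m<n$, a matrix in $\cF(m)$ has at most $\exp(a^2(L+1))$ extensions to a matrix in $\cF(m+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
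Take vectors $x_1,\ldots,x_n$ with Gram matrix $M$. Let $x_i^*$ be the component of $x_i$ orthogonal to $x_1,\ldots,x_{i-1}$. Then $|x_i^*|^2\le a$ and
\[
(x_v,x_i^*)=M_{vi}-M_{v,[i-1]}M_{[i-1]}^{-1}M_{[i-1],i}.
\]
If $M_{vi}\ne\pred_{i-1}(v,i)$, then $|(x_v,x_i^*)|\ge1$. Bessel's inequality $\sum_i(x_v,x_i^*)^2/|x_i^*|^2\le a$ now gives~(i).

The same argument applies in order $m+1$. A new row can be recovered entry by entry from the old matrix and the set of wrong predictions. The number of such sets is at most $\sum_{k\le a^2}\binom nk\le(en/a^2)^{a^2}$, which gives~(ii).
\end{proof}

\section{Entropy of a small sample of a row}\label{sec:sample}

By Lemma~\ref{lem:pred}, a new row has entropy $O(a^2L)$. In this section, we show that a small random sample of its entries has only a small part of this entropy.

\subsection{Two inequalities}

\begin{lemma}\label{lem:MI}
Let $0<\rho\le e^{-4}$ and $\eta>0$. Let $x$ and $y$ be random variables with values in $\{c-1,c+1\}$, variances $v,w\in(0,\rho]$ and covariance $t$. If $|t|\le\eta v$, then
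\[
\frac{t^2}{v+w}\le\Bigl(16\sqrt\rho+\frac{32\eta}{\log(1/\rho)}\Bigr)\MI(x;y).
\]
\end{lemma}

\begin{proof}
Let $p$ and $q$ be the probabilities of the less likely values of $x$ and $y$, and let $r$ be the probability that both occur. Put $\delta:=r-pq$ and $s:=r/(pq)$. Then $p,q\le\rho$ and $|t|=4|\delta|$. Hence $|\delta|\le\eta p$ and $t^2/(v+w)\le8\delta^2/(p+q)$.

Let $\varphi(s):=s\log s-s+1\ge0$. The mutual information is the expectation, under the product law, of $\varphi$ of the likelihood ratio. Thus $\MI(x;y)\ge pq\,\varphi(s)$.

If $s\le\rho^{-1/2}$, then $\varphi''(s)=1/s$ gives $\varphi(s)\ge\sqrt\rho\,(s-1)^2/2$. Therefore $\delta^2/(p+q)\le2\sqrt\rho\,\MI(x;y)$.

If $s>\rho^{-1/2}\ge e^2$, then $\varphi(s)\ge(s/4)\log(1/\rho)$. Therefore $0<\delta\le r\le4\MI(x;y)/\log(1/\rho)$, while $\delta^2/(p+q)\le\eta\delta$.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $M\in\cF(m)$, let $0\preceq D\preceq C$ be matrices of order $m$, and let $K>0$. Let $U\subset[m]$ satisfy $C_{uu}>0$ for $u\in U$. Then
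\[
\tr D_U\le Ka\tr(M^{-1}D)+\Bigl(\frac{2\tr C_U}K\sum_{u,w\in U}\frac{C_{uw}^2}{C_{uu}+C_{ww}}\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $B:=M_U(KaI+M_U)^{-1}$. Then $I-B\preceq Ka\,(M_U)^{-1}$. The matrix $(M_U)^{-1}$, extended by zeros, is $\preceq M^{-1}$. Hence $\langle D_U,I-B\rangle\le Ka\tr(M^{-1}D)$.

Also $0\preceq B^2\preceq B\preceq M_U/(Ka)$, so $\sum_wB_{uw}^2\le1/K$ for each $u$. Thus
\[
\sum_{u,w\in U}(C_{uu}+C_{ww})B_{uw}^2\le2\tr C_U/K .
\]
Since $\langle D_U,B\rangle\le\langle C_U,B\rangle$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{The sampling lemma}

\begin{lemma}\label{lem:sample}
For every $\varepsilon\in(0,1)$ there is $\delta>0$ such that the following holds when $a$ and $P$ are sufficiently large. Let $m\le n$ and $M\in\cF(m)$. Let $x$ be a random vector in $\{c-1,c+1\}^m$ that always satisfies $x^\top M^{-1}x\le a$. Let $\pi$ be an independent, uniformly random permutation of $[m]$. If $\ell\le\delta m$, then
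\[
\Ent(x_{\pi(1)},\ldots,x_{\pi(\ell)}\mid\pi)\le\varepsilon a^2L .
\]
\end{lemma}

\begin{proof}
Put $\tau:=\varepsilon/6$. Choose, in this order, an integer $R\ge2$, numbers $\kappa,\eta\in(0,1)$ and an integer $j$ such that each of
\begin{equation}\label{eq:constants}
\frac4R,\qquad4\kappa(1+\log R),\qquad\frac{300\eta}{\kappa\tau},\qquad\frac2{j\eta^2}
\end{equation}
is at most $\tau$. Put $\delta:=\min\{1/(2R),\kappa/(32j)\}$ and $\rho:=P^{-\tau}$.

Let $\cG_i$ be the information given by $\pi(1),\ldots,\pi(i)$ and the corresponding entries of $x$. Let $C_i$ be the covariance matrix of $x$ given $\cG_i$. When $i$ is understood, write $c_u$ for the $u$-th column of $C_i$ and $v_u$ for its $u$-th diagonal entry. Revealed coordinates have $v_u=0$. Define
\[
V_i:=\E\tr C_i,\qquad\Phi_i:=\E\tr(M^{-1}C_i),\qquad e_i:=\Ent(x_{\pi(i+1)}\mid\cG_i,\pi(i+1)).
\]
The entropy to be bounded is $\sum_{i<\ell}e_i$. The sequences $V_i$ and $\Phi_i$ are non-negative and non-increasing, and $\Phi_0\le a$.

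Let $\MI_i$ be the sum, over ordered pairs $u\ne w$, of the mutual information of $x_u$ and $x_w$ under the conditional law given $\cG_i$. The pair $(\pi(i+1),\pi(i+2))$ is uniform among the ordered pairs of unrevealed coordinates. Hence
\begin{equation}\label{eq:MIi}
\E\,\MI_i=(m-i)(m-i-1)(e_i-e_{i+1})\le m^2(e_i-e_{i+1}).
\end{equation}
As $x_u$ takes only two values, revealing it lowers the conditional covariance matrix by $c_uc_u^\top/v_u$ on average. Hence
\begin{equation}\label{eq:Phi}
\Phi_i-\Phi_{i+1}=\frac1{m-i}\,\E\sum_{u:\,v_u>0}\frac{c_u^\top M^{-1}c_u}{v_u}.
\end{equation}

We use the inequality $c_u^\top M^{-1}c_u\ge(y,c_u)^2/y^\top My$, valid for all $y\neq0$. Taking for $y$ the $u$-th unit vector gives $c_u^\top M^{-1}c_u\ge v_u^2/a$. Summing~\eqref{eq:Phi} and using~\eqref{eq:concave}, we obtain
\begin{equation}\label{eq:budget}
\sum_{i<m}\frac{V_i}{m-i}\le a^2,\qquad\sum_{i<m}e_i\le a^2(L+1).
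\end{equation}
Call $u$ \emph{linked} at time $i$ if $v_u>0$ and at least $j$ entries of $c_u$ have absolute value at least $\eta v_u$. In this case, let $y$ consist of the signs of $j$ such entries and of zeros elsewhere. Then $y^\top My\le ja+j^2(|c|+1)\le2aj$ for large $a$, and so $c_u^\top M^{-1}c_u\ge j\eta^2v_u^2/(2a)$. By~\eqref{eq:Phi},
\begin{equation}\label{eq:linked}
\sum_{i<m}\frac1{m-i}\,\E\sum_{u\text{ linked}}v_u\le\frac{2a^2}{j\eta^2}\le\tau a^2 .
\end{equation}

Next, fix $1\le i<\ell$. Let $U$ be the set of coordinates that are not linked and satisfy $0<v_u\le\rho$. Put $W_i:=\sum_{u\in U}v_u$. We claim that
\begin{equation}\label{eq:frob}
\sum_{u,w\in U}\frac{(C_i)_{uw}^2}{v_u+v_w}\le jW_i+\gamma\,\MI_i,\qquad\text{where }\gamma:=\frac{33\eta}{\tau L}.
\end{equation}
Indeed, for each $u\in U$ fewer than $j$ indices $w$ satisfy $|(C_i)_{uw}|\ge\eta v_u$. Each of them contributes at most $v_u$, because $(C_i)_{uw}^2\le v_uv_w$. All other terms have $w\ne u$, and Lemma~\ref{lem:MI} bounds them when $P$ is large.

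Apply Lemma~\ref{lem:trace} with
\[
C=C_i,\qquad D=D_i:=C_i-\E[C_{Ri}\mid\cG_i],\qquad K=K_i:=\kappa m/i\ge32j .
\]
Here $0\preceq D_i\preceq C_i$ by the law of total covariance. By~\eqref{eq:frob}, the square root in that lemma is at most
\[
\sqrt{2j/K_i}\,W_i+\sqrt{2\gamma\,\MI_iW_i/K_i}\le W_i/2+2\gamma\,\MI_i/K_i .
\]
Also $W_i\le\tr(D_i)_U+\E[\tr C_{Ri}\mid\cG_i]$. We take expectations and use~\eqref{eq:MIi} and $m-i\ge m/2$. This gives
\[
\frac{\E W_i}{m-i}\le\frac{4V_{Ri}}m+4\kappa a\,\frac{\Phi_i-\Phi_{Ri}}i+\frac{8\gamma}\kappa\,i\,(e_i-e_{i+1}).
\]
We sum each of the three terms over $1\le i<\ell$.
\begin{itemize}
\item By monotonicity and~\eqref{eq:budget}, $\sum_iV_{Ri}\le R^{-1}\sum_{k<m}V_k\le ma^2/R$.
\item The increment $\Phi_k-\Phi_{k+1}$ occurs in $\Phi_i-\Phi_{Ri}$ only when $k/R<i\le k$. Hence $\sum_i(\Phi_i-\Phi_{Ri})/i\le a(1+\log R)$.
\item Summation by parts gives $\sum_ii(e_i-e_{i+1})\le\sum_ie_i\le a^2(L+1)$.
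\end{itemize}
By the choice~\eqref{eq:constants}, the total is at most $3\tau a^2$. Together with~\eqref{eq:linked}, this yields
\[
\sum_{1\le i<\ell}\frac1{m-i}\,\E\sum_{u:\,v_u\le\rho}v_u\le4\tau a^2 .
\]

Finally, $e_0\le\log2$ and $e_i\le(m-i)^{-1}\E\sum_u\psi(v_u)$. For $v_u>\rho$ we use $\psi(v_u)\le(1+\tau L)v_u$ and~\eqref{eq:budget}. For $v_u\le\rho$ we use Jensen's inequality and~\eqref{eq:concave}. We obtain
\[
\sum_{i<\ell}e_i\le\log2+(1+\tau L)a^2+4\tau a^2\log\frac{eP}{4\tau}\le6\tau a^2L
\]
for large $P$.
\end{proof}

\section{Reduction to families of small diameter}\label{sec:reduction}

The next theorem is the first half of the upper bound.

\begin{theorem}\label{thm:reduction}
For every $\varepsilon\in(0,1/2)$ there is $K$ such that the following holds when $a$ and $P$ are sufficiently large. With $n':=n-\lfloor\varepsilon n\rfloor$, some $\cF'\subset\cF(n')$ of row diameter at most $Ka^2$ satisfies
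\[
\log|\cF'|\ge\log|\cF(n)|-14\varepsilon a^2nL .
\]
\end{theorem}

\begin{proof}
Let $M$ be uniformly distributed on $\cF(n)$. Its law is invariant under simultaneous permutations of rows and columns. For $i<n$, put $q_i:=\Prob(M_{ni}\ne\pred_{i-1}(n,i))$. Lemma~\ref{lem:pred} gives $\sum_iq_i\le a^2$.

Take $\delta\le\varepsilon$ as in Lemma~\ref{lem:sample}, and put $m_k:=(\delta/2)^kn$. There is $k$ with $1\le k\le\lceil1/\varepsilon\rceil$ and
\[
\sum_{m_{k+1}<i\le m_k}q_i\le\varepsilon a^2 .
\]
Choose an integer $m$ with $m_k/2\le m\le m_k-1$ and $q_{m+1}\le3a^2/m_k$. Put $\ell:=\lfloor m_{k+1}\rfloor$, so that $\ell\le\delta m$.

Let $T$ consist of the first $m$ rows of $M$. We bound its entropy. The vector $x:=M_{[m],n}$ satisfies $x^\top M_{[m]}^{-1}x\le a$, because $M$ is positive definite. We apply Lemma~\ref{lem:sample} conditionally on $M_{[m]}$. By invariance under permutations of $[m]$, it gives
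\[
\Ent(x_1,\ldots,x_\ell\mid M_{[m]})\le\varepsilon a^2L .
\]
For $\ell<i\le m$, the entry $x_i$ is determined by $M_{[m]}$, the earlier entries of $x$, and the indicator of an event of probability $q_i$. By~\eqref{eq:concave},
\[
\Ent(x_{\ell+1},\ldots,x_m\mid M_{[m]},x_1,\ldots,x_\ell)\le\varepsilon a^2\log(eP/\varepsilon)\le2\varepsilon a^2L .
\]
The same bounds hold with $n$ replaced by any index $v>m$. Lemma~\ref{lem:pred} also gives $\Ent(M_{[m]})\le ma^2(L+1)\le\varepsilon a^2nL$. Therefore
\[
\Ent(T)\le4\varepsilon a^2nL .
\]

Let $Z(T)$ be the matrix that agrees with $M$ on the diagonal and in the first $m$ rows and columns, and has entries $\pred_m(u,v)$ elsewhere. It depends only on $T$. By invariance, each predicted entry is wrong with probability $q_{m+1}$. So $M$ and $Z(T)$ differ in at most $K_0a^2n$ positions on average, where $K_0:=3(2/\delta)^{\lceil1/\varepsilon\rceil}$.

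By Markov's inequality, the following two events occur together with probability at least $1/3$:
\begin{itemize}
\item the observed value of $T$ has probability at least $e^{-3\Ent(T)}$;
\item $M$ and $Z(T)$ differ in at most $3K_0a^2n$ positions.
\end{itemize}
At most $e^{3\Ent(T)}$ values of $T$ are so likely. Hence there is one matrix $Z$ such that at least $|\cF(n)|e^{-3\Ent(T)}/3$ members of $\cF(n)$ differ from it in at most $3K_0a^2n$ positions.

In each such member, at most $\varepsilon n$ rows contain more than $3K_0a^2/\varepsilon$ of these positions. At the cost of a factor $2^n$, we may assume that these rows always lie in one fixed set of $\lfloor\varepsilon n\rfloor$ indices. Delete the rows and columns with these indices, and let $\cF'$ be the resulting family. It has row diameter at most $6K_0a^2/\varepsilon$. By Lemma~\ref{lem:pred}, each of its members arises from at most $\exp(\varepsilon na^2(L+1))$ matrices. The total loss in the logarithm is at most $(13\varepsilon+o(1))a^2nL$.
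\end{proof}

\section{Resolvents of thin random graphs}\label{sec:resolvent}

The random graphs of this section need not have independent edges. We assume only that each edge is unlikely, given all the others.

\subsection{Thin random sets}

\begin{definition}
A random subset $N$ of a finite set $E$ is \emph{$\zeta$-thin} if
\[
\Prob(N=A\cup\{e\})\le\zeta\,\Prob(N=A)\qquad\text{for all }A\subset E\text{ and }e\in E\setminus A .
\]
A random graph is $\zeta$-thin if its edge set is.
\end{definition}

Let $N$ be $\zeta$-thin. For $E_0\subset E$, the set $N\setminus E_0$ remains $\zeta$-thin after conditioning on $N\cap E_0$. Also, every non-negative function $f$ satisfies
\begin{equation}\label{eq:thin}
\E\sum_{e\in N}f(N\setminus\{e\},e)\le\zeta\,\E\sum_{e\in E}f(N,e).
\end{equation}
Both facts are immediate from the definition. Inequality~\eqref{eq:thin} is a one-sided form of the Georgii--Nguyen--Zessin formula for point processes.

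\begin{lemma}\label{lem:sum}
Let $N$ be a $\zeta$-thin random set with $|N|\le\Delta$, and let $0<\theta\le\beta$. Let $\Xi$ be a fixed complex matrix with columns $\xi_w$. Suppose that $\|\Xi\|\le\beta$ and that all entries of $\Xi$ have modulus at most $\theta$. Then $y:=\sum_{w\in N}\xi_w$ satisfies
\[
\E\sum_v(|y_v|-2\theta)_+^2\le3\zeta\Delta\beta^4/\theta^2 .
\]
\end{lemma}

\begin{proof}
For a complex number $t$, let $\chi(t):=(|t|-2\theta)_+\,t/|t|$, with $\chi(0)=0$. This is $t$ minus its nearest point in the disc of radius $2\theta$, so $\chi$ is $1$-Lipschitz. We apply $\chi$ to vectors entrywise and use the Hermitian inner product. Put $Q:=|\chi(y)|^2$ and $y^w:=y-\xi_w$.

We have $Q\le\operatorname{Re}(\chi(y),y)=\sum_{w\in N}\operatorname{Re}(\chi(y),\xi_w)$. If $|y^w_v|\le\theta$, then $\chi(y_v)=\chi(y^w_v)=0$. Hence
\[
Q\le\sum_{w\in N}|(\chi(y^w),\xi_w)|+\sum_{w\in N}\sum_v|\Xi_{vw}|^2\,\one\{|y^w_v|>\theta\}.
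\]
By the Cauchy--Schwarz inequality and~\eqref{eq:thin}, the first sum has expectation at most $(\Delta\zeta\beta^2\E Q)^{1/2}$. By~\eqref{eq:thin}, the second has expectation at most
\[
\zeta\beta^2\,\E\#\{v:|y_v|>\theta\}\le\zeta\beta^4\Delta/\theta^2,
\]
since $|y|^2\le\beta^2\Delta$. It follows that $\E Q\le\zeta\Delta\beta^2+2\zeta\Delta\beta^4/\theta^2$.
\end{proof}

\subsection{Entries of the resolvent}

For the rest of this section, let $\Gamma$ be a $\zeta$-thin random graph on $[n]$ with maximum degree at most $\Delta$. Fix signs $\sigma_{uv}=\sigma_{vu}\in\{\pm1\}$. Let $X$ be the matrix with entries $\sigma_{uv}$ on the edges of $\Gamma$ and zeros elsewhere. Assume that
\begin{equation}\label{eq:param}
\zeta\le1/5,\qquad b\ge1/\zeta,\qquad b^2\ge8\Delta .
\end{equation}
For a vertex $u$, let $\mathcal W(u)$ be the collection of all sets of at most $\Delta$ vertices that contain neither $u$ nor a neighbour of $u$.

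\begin{lemma}\label{lem:resolvent}
Let $|\operatorname{Im}z|\ge1$ and $G:=(zI-X/b)^{-1}$. For each vertex $u$, the following hold.
\begin{enumerate}
\item $\E\bigl|1/G_{uu}-z+b^{-2}\sum_{w\sim u}G_{ww}\bigr|\le2\sqrt\zeta$.
\item $\E\bigl|\sum_{v\ne u}\phi_vG_{uv}\bigr|\le\sqrt\zeta\,|\phi|$ for every fixed vector $\phi$.
\item $\E\max_{W\in\mathcal W(u)}\sum_{v\in W}|G_{uv}|\le4\zeta^{1/8}b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the neighbourhood of $u$, and let $R$ be the resolvent defined in the same way for $\Gamma-u$. The matrices $G$ and $R$ are symmetric and have norm at most $1$. Conditionally on $\Gamma-u$, the matrix $R$ is fixed and $N$ is $\zeta$-thin.

For a matrix $\Xi$ indexed by $[n]\setminus\{u\}$, write $y(\Xi)$ for the vector with entries $\sum_{w\in N}\Xi_{vw}\sigma_{uw}$. Put $y:=y(R)$, so that $|y|^2\le\Delta$. The Schur complement formulas give, for $v\ne u$,
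\begin{equation}\label{eq:schur}
G_{uv}=\frac{G_{uu}y_v}b,\qquad G_{vv}=R_{vv}+\frac{G_{uu}y_v^2}{b^2},\qquad\frac1{G_{uu}}=z-\frac1{b^2}\sum_{w\in N}\sigma_{uw}y_w .
\end{equation}
Let $R^\circ$ be $R$ with its diagonal replaced by zeros, and put $y^\circ:=y(R^\circ)$. Then $\|R^\circ\|\le2$.

(i) For $w\in N$ we have $\sigma_{uw}y_w=R_{ww}+\sigma_{uw}y^\circ_w$. The entry $y^\circ_w$ does not change when $w$ is removed from $N$. Thus~\eqref{eq:thin} gives $\E\sum_{w\in N}|y^\circ_w|^2\le4\zeta\Delta$, and so $\E\sum_{w\in N}|y^\circ_w|\le2\sqrt\zeta\,\Delta$. Also $\sum_{w\in N}|G_{ww}-R_{ww}|\le\Delta/b^2$. The claim follows from~\eqref{eq:schur} and~\eqref{eq:param}.

(ii) Discard the $u$-th entry of $\phi$. By~\eqref{eq:schur}, the sum has modulus at most $b^{-1}\sum_{w\in N}|(R\phi)_w|$. By the Cauchy--Schwarz inequality and~\eqref{eq:thin}, its expectation is at most $b^{-1}\sqrt{\Delta\zeta}\,|\phi|$.

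(iii) Put $\theta:=\zeta^{1/8}$, so that $\theta\ge4/b$. Lemma~\ref{lem:sum}, with both of its parameters equal to $1$, gives $\E\sum_v(|y_v|-2)_+^2\le3\zeta\Delta$. If $v\neq u$ and $|G_{uv}|>\theta$, then $|y_v|\ge4$, and hence $|G_{uv}|\le2(|y_v|-2)/b$. Therefore
\begin{equation}\label{eq:large}
\E\sum_{v\ne u}|G_{uv}|\,\one\{|G_{uv}|>\theta\}\le12\zeta/\theta .
\end{equation}
Write $R^\circ=R'+R''$, where $R'$ contains the entries of modulus at most $\theta$ and $R''$ contains the others. For $v\notin N\cup\{u\}$, we have $|G_{uv}|\le(|y(R')_v|+|y(R'')_v|)/b$.

Conditionally on $N$, the graph $\Gamma-u$ is $\zeta$-thin. So~\eqref{eq:large} applies to each row of $R$, and
\[
\E\sum_v|y(R'')_v|\le12\zeta\Delta/\theta\le12\theta\Delta .
\]
Each row and each column of $R''$ has $\ell^1$-norm at most $1/\theta$. Hence $\|R''\|\le1/\theta$ and $\|R'\|\le3/\theta$. Now condition on $\Gamma-u$, and apply Lemma~\ref{lem:sum} with $\beta=3/\theta$. With the Cauchy--Schwarz inequality, it gives
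\[
\E\max_{|W|\le\Delta}\sum_{v\in W}|y(R')_v|\le2\theta\Delta+\bigl(243\,\zeta\Delta^2/\theta^6\bigr)^{1/2}\le18\theta\Delta .
\]
The expectation in (iii) is thus at most $30\theta\Delta/b\le4\theta b$.
\end{proof}

\subsection{Rational functions of $X$}

\begin{definition}
Let $t_k(u)$ be the number of pairs consisting of a rooted plane tree with $k$ edges and a homomorphism from it to $\Gamma$ that sends the root to $u$. Put $T_k:=\sum_ut_k(u)$.
\end{definition}

The number of such trees is the Catalan number $\mathrm{Cat}_k\le4^k$, so $t_k(u)\le(4\Delta)^k$. Sidorenko's inequality for trees~\cite{Sidorenko} states that a tree with $k$ edges has at least $n\bar d^{\,k}$ homomorphisms to a graph of order $n$ and average degree $\bar d$. Hence
\begin{equation}\label{eq:sidorenko}
T_k\ge\mathrm{Cat}_k\,n\,\bar d^{\,k},
\end{equation}
where $\bar d$ is the average degree of $\Gamma$.

\begin{lemma}\label{lem:rational}
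Let $F$ be a rational function that vanishes at infinity and has no poles other than $\pm3\ri$. Let $\sum_kF_kx^k$ be its Taylor series at $0$, and put $Y:=F(X/b)$. The following hold, with implied constants depending only on $F$.
\begin{enumerate}
\item $\E\bigl|\tr Y-\sum_kF_{2k}T_kb^{-2k}\bigr|=O(\sqrt\zeta\,n)$.
\item $\E\bigl|\sum_{v\ne u}\phi_vY_{uv}\bigr|=O(\sqrt\zeta\,|\phi|)$ for every vertex $u$ and every fixed vector $\phi$.
\item $\E\max_{W\in\mathcal W(u)}\sum_{v\in W}|Y_{uv}|=O(\zeta^{1/8}b)$ for every vertex $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cC$ consist of the two positively oriented circles of radius $1$ around $\pm3\ri$. By the residue theorem,
\[
Y=-\frac1{2\pi\ri}\oint_\cC F(z)G(z)\,dz .
\]
So (ii) and (iii) follow from Lemma~\ref{lem:resolvent}.

For $|z|\ge1$, put $g_u(z):=\sum_kt_k(u)b^{-2k}z^{-2k-1}$. By~\eqref{eq:param}, the series converges and $|g_u|\le2$. Splitting a tree at the first edge of its root gives $t_{k+1}(u)=\sum_{i+j=k}t_i(u)\sum_{w\sim u}t_j(w)$. This means that
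\[
1/g_u=z-b^{-2}\sum_{w\sim u}g_w .
\]
Let $z\in\cC$, and let $r_u$ be the quantity whose modulus is estimated in Lemma~\ref{lem:resolvent}~(i). Then
\[
G_{uu}-g_u=G_{uu}g_u\Bigl(b^{-2}\sum_{w\sim u}(G_{ww}-g_w)-r_u\Bigr).
\]
We sum the moduli over $u$ and use $|G_{uu}g_u|\le2$ and $\Delta/b^2\le1/8$. This gives $\E\sum_u|G_{uu}-g_u|\le6\sqrt\zeta\,n$. Finally, $F(z)g_u(z)=O(|z|^{-2})$ at infinity, and so
\[
-\frac1{2\pi\ri}\oint_\cC Fg_u\,dz=\frac1{2\pi\ri}\oint_{|z|=3/2}Fg_u\,dz=\sum_kF_{2k}t_k(u)b^{-2k}.
\]
This proves (i).
\end{proof}

\section{Families of small diameter}\label{sec:small}

The next theorem is the second half of the upper bound.

\begin{theorem}\label{thm:small}
Fix $K\ge1$. If $\cF'\subset\cF(n)$ is non-empty and has row diameter at most $Ka^2$, then
\[
\log|\cF'|\le\Bigl(\frac1{32}+o(1)\Bigr)a^2nL .
\]
\end{theorem}

We first set up the proof. Put $\Delta:=Ka^2$ and $\zeta:=\max\{1/a,1/L\}$, so that $\zeta=o(1)$. Fix $Z\in\cF'$, and put $\sigma_{uv}:=Z_{uv}-c\in\{\pm1\}$ for $u\ne v$. For $M\in\cF'$, let $\Gamma(M)$ be the graph on $[n]$ whose edges are the positions where $M$ and $Z$ differ. Then $M_{uv}=Z_{uv}-2\sigma_{uv}$ on these edges.

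Let $\cD$ be the set of all spanning subgraphs of the graphs $\Gamma(M)$. Choose $\Gamma\in\cD$ at random, with probability proportional to $\zeta^{e(\Gamma)}$, where $e(\Gamma)$ is the number of edges. Since $\cD$ is closed under deleting edges, $\Gamma$ is $\zeta$-thin. Its maximum degree is at most $\Delta$. Define $X$ and $T_k$ as in Section~\ref{sec:resolvent}.

For each $\Gamma\in\cD$, choose one $M\in\cF'$ with $\Gamma\subset\Gamma(M)$. Then
\begin{equation}\label{eq:decomp}
M=Z-2X-2W\succeq0,
\end{equation}
where $W$ has entries in $\{0,\pm1\}$ and vanishes on the diagonal and on the edges of $\Gamma$. Each row of $X+W$ has at most $\Delta$ non-zero entries. The matrix $W$ may depend on $\Gamma$ in an arbitrary way.

\begin{lemma}\label{lem:moments}
Put $\mu_k:=\E T_k/(na^{2k})$. For each fixed $j\ge0$, we have $\mu_{j+1}\le\mu_j/4+o(1)$.
\end{lemma}

\begin{proof}
Fix $B$ with $B^2\ge8K$, and put $b:=Ba$. Then~\eqref{eq:param} holds when $a$ and $P$ are large. Define
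\[
f(x):=\frac{(Bx)^{2j}(Bx+1/2)^2}{(1+x^2/9)^{j+2}},\qquad F(x):=(2Bx-1)f(x),\qquad Y:=f(X/b).
\]
Lemma~\ref{lem:rational} applies to both $f$ and $F$. We have $Y\succeq0$ and $\|Y\|=O(1)$, and
\[
a\tr F(X/b)=2\langle Y,X\rangle-a\tr Y .
\]

We first show that
\begin{equation}\label{eq:traceF}
\E\tr F(X/b)\le o(n).
\end{equation}
The matrix $Z_0:=Z-aI$ has zero diagonal, and its eigenvalues are at least $-a$. So the absolute values of its eigenvalues sum to at most $2an$. Let $\Pi$ be the orthogonal projection onto the span of the eigenvectors of $Z_0$ with eigenvalue at most $a\zeta^{-1/4}$. Put $Z_1:=\Pi Z_0$. Then
\[
\operatorname{rank}(I-\Pi)\le2\zeta^{1/4}n,\qquad\|Z_1\|_F^2\le2\zeta^{-1/4}a^2n .
\]
The diagonal entries of $Z_1$ are non-positive, because $Z_0-Z_1\succeq0$.

By~\eqref{eq:decomp}, we have $\langle\Pi Y\Pi,M\rangle\ge0$. Expanding, and using $\tr(\Pi Y\Pi)\le\tr Y$, we obtain
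\[
2\langle Y,X\rangle-a\tr Y\le\langle Y,Z_1\rangle+2|\langle Y,W\rangle|+2\|Y-\Pi Y\Pi\|_F\,\|X+W\|_F .
\]
We bound the three terms on the right.
\begin{itemize}
\item The diagonal contributes a non-positive amount to $\langle Y,Z_1\rangle$. The matrix $Z_1$ is not random. By Lemma~\ref{lem:rational}~(ii), the off-diagonal contribution has expected modulus $O(\sqrt{\zeta n}\,\|Z_1\|_F)=O(\zeta^{3/8}an)$.
\item The support of the $u$-th row of $W$ belongs to $\mathcal W(u)$. By Lemma~\ref{lem:rational}~(iii), $\E|\langle Y,W\rangle|=O(\zeta^{1/8}an)$.
\item We have $\|Y-\Pi Y\Pi\|_F\le2\|Y\|\operatorname{rank}(I-\Pi)^{1/2}$ and $\|X+W\|_F\le\sqrt{n\Delta}$. So the last term is $O(\zeta^{1/8}an)$.
\end{itemize}
This proves~\eqref{eq:traceF}.

Next, we evaluate the trace. Since $(2s-1)(s+1/2)^2=(s^2-1/4)(2s+1)$, the even part of $F$ is
\[
\bigl((Bx)^{2j+2}-(Bx)^{2j}/4\bigr)\sum_{i\ge0}\omega_ix^{2i},
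\]
where $\sum_i\omega_ix^{2i}=(1+x^2/9)^{-j-2}$. Here $\omega_0=1$, and the $\omega_i$ are bounded in terms of $j$. By Lemma~\ref{lem:rational}~(i),
\[
\frac1n\,\E\tr F(X/b)=\sum_{i\ge0}\omega_iB^{-2i}\Bigl(\mu_{j+1+i}-\frac{\mu_{j+i}}4\Bigr)+o(1).
\]
As $0\le\mu_k\le(4K)^k$ and $B^2\ge8K$, the terms with $i\ge1$ total $O(B^{-2})$, with a constant depending only on $j$ and $K$. Thus~\eqref{eq:traceF} gives $\mu_{j+1}-\mu_j/4\le O(B^{-2})+o(1)$. The numbers $\mu_k$ do not depend on $B$, and $B$ can be taken arbitrarily large. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Since $\mu_0=1$, Lemma~\ref{lem:moments} gives $\mu_j\le4^{-j}+o(1)$ for each fixed $j$. By~\eqref{eq:sidorenko} and Jensen's inequality, $\mu_j\ge\mathrm{Cat}_j\,(\E\bar d/a^2)^j$. As $\mathrm{Cat}_j^{1/j}\to4$ when $j\to\infty$, we conclude that $\E\bar d\le(1/16+o(1))a^2$. That is,
\[
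\E\,e(\Gamma)\le\Bigl(\frac1{32}+o(1)\Bigr)a^2n .
\]
By subadditivity of entropy and~\eqref{eq:concave} with $N=n^2$, it follows that $\Ent(\Gamma)\le(1/32+o(1))a^2nL$.

On the other hand, let $\Lambda:=\sum_{\Gamma'\in\cD}\zeta^{e(\Gamma')}$. The graphs $\Gamma(M)$ are distinct members of $\cD$, and each has at most $Ka^2n$ edges. So $\Lambda\ge|\cF'|\,\zeta^{Ka^2n}$. Therefore
\[
\Ent(\Gamma)=\log\Lambda+\E\,e(\Gamma)\log(1/\zeta)\ge\log|\cF'|-Ka^2n\log L .
\]
Since $\log L=o(L)$, the theorem follows.
\end{proof}

\section{Constructions from random graphs}\label{sec:lower}

We quote two results. The first is a special case of a theorem of Vu.

\begin{theorem}[{\cite{Vu}}]\label{thm:Vu}
Let $A$ be the adjacency matrix of the random graph $G(n,p)$, where $np\ge\log^5n$. With probability tending to $1$ as $n\to\infty$, we have $\|A-\E A\|\le(2+o(1))\sqrt{np}$.
\end{theorem}

The second is the effective form of Friedman's theorem due to Chen, Garza-Vargas, Tropp and van Handel, of which we need only the following case.

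\begin{theorem}[{\cite{CGTvH}}]\label{thm:perm}
Let $Q_1,\ldots,Q_k$ be independent, uniformly random permutation matrices of order $n$, where $k\ge3$. Put $A:=\sum_i(Q_i+Q_i^\top)$. The restriction of $A$ to the orthogonal complement of the all-one vector has norm at most $2\sqrt{2k-1}+1$, except with probability at most $k^{C}/n$, where $C$ is an absolute constant.
\end{theorem}

\begin{lemma}\label{lem:lower}
We have $\log|\cP(n,a)|\ge(1/32-o(1))a^2nL$.
\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1)$, and let $D$ be the largest even integer not exceeding $(1-\varepsilon)a^2/16$. For a symmetric matrix $A$, put
\[
M(A):=(a-c-1)I+(c+1)J-2A .
\]
If $A$ is the adjacency matrix of a graph, then $M(A)$ has diagonal entries $a$ and off-diagonal entries $c\pm1$. It suffices to find $\exp((1/2-o(1))nD\log(n/D))$ graphs of order $n$ with $M(A)\succeq0$.

First, suppose that $D\ge\log^5n$. Let $A$ be the adjacency matrix of $G(n,p)$ with $p:=D/n=o(1)$. Then
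\[
M(A)=(a-c-1+2p)I+(c+1-2p)J-2(A-\E A).
\]
By Theorem~\ref{thm:Vu}, this matrix is positive semidefinite with probability $1-o(1)$. With probability $1-o(1)$, the graph also has at least $(1-o(1))nD/2$ edges. Each graph with that many edges has probability at most $p^{(1-o(1))nD/2}$. The required count follows.

Next, suppose that $D<\log^5n$. Take $A$ as in Theorem~\ref{thm:perm}, with $k=D/2$ and with order $n+D^3$. The all-one vector is an eigenvector of $M(A)$ with positive eigenvalue. So $M(A)\succeq0$ with probability $1-o(1)$.

The expected number of vertices incident with a loop or a multiple edge is $O(D^2)$. Hence at least half of all $k$-tuples of permutations give $M(A)\succeq0$ and have at most $D^3$ such vertices. For each of these tuples, delete $D^3$ vertices including all such vertices. This leaves a simple graph of order $n$ whose matrix is positive semidefinite.

The tuple is determined by this graph, the deleted set, the images and preimages of the deleted vertices, and a choice of permutation and direction for each edge. So each graph arises at most $D^{nD/2}(2n)^{D^3(D+1)}$ times. There are at least $(n!)^{D/2}/2\ge(n/e)^{nD/2}/2$ suitable tuples, and the required count follows.
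\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Fix $c>-1$. As $\min\{a,\,n/a^2\}\to\infty$,
\[
\log|\cP(n,a)|=\Bigl(\frac1{32}+o(1)\Bigr)a^2n\log\frac n{a^2}.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:lower} gives the lower bound. For the upper bound, fix $\varepsilon\in(0,1/2)$, and take $K$, $n'$ and $\cF'$ from Theorem~\ref{thm:reduction}. Since $n/2\le n'\le n$, Theorem~\ref{thm:small} applies in order $n'$. It gives
\[
\log|\cF(n,a)|\le\Bigl(\frac1{32}+14\varepsilon+o(1)\Bigr)a^2nL .
\]
As $\varepsilon$ is arbitrary, the theorem follows from~\eqref{eq:PF}.
\end{proof}

Finally, we deduce the corollaries. Since $\log n=L+2\log a$, we have
\begin{equation}\label{eq:group}
\log(2^nn!)=o(a^2nL).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:lines}]
Take $c=0$. Given a set of $n$ lines with common angle $\arccos(1/a)$, choose a vector of squared length $a$ on each line. The Gram matrix of these vectors lies in $\cP(n,a)$. This gives a bijection between the isometry classes of such sets and the orbits of $\cP(n,a)$ under conjugation by signed permutation matrices. Each orbit has at most $2^nn!$ elements. Now apply Theorem~\ref{thm:main} and~\eqref{eq:group}.
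\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
Take $c=1$ and $a=2\lambda$. A graph with adjacency matrix $A$ has smallest eigenvalue at least $-\lambda$ if and only if $aI+2A\in\cP(n,a)$. Theorem~\ref{thm:main} gives the labelled count, and~\eqref{eq:group} gives the unlabelled one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AB}]
Take $c=0$ and $a=4\theta\sqrt D+1$. Let $A$ be the adjacency matrix of a $D$-regular graph with second largest eigenvalue at most $2\theta\sqrt D$. Since $D<n/2$, the matrix $(a-1)I+J-2A$ lies in $\cP(n,a)$. By Theorem~\ref{thm:main}, the number of such graphs is at most
\[
\exp\bigl((\theta^2/2+o(1))\,nD\log(n/D)\bigr).
\]
The asymptotic formula for the number of regular graphs~\cite{LW} gives $\log R(n,D)=(1/2+o(1))nD\log(n/D)$ in this range, and the corollary follows.
\end{proof}

\end{document}
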